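\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{problem}{Problem}

\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cL{\mathcal L}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cR{\mathcal R}
\def\cS{\mathcal S}\def\cU{\mathcal U}\def\cZ{\mathcal Z}

\title[Mader's theorems for infinite graphs]{Mader's path packing theorems for infinite graphs and their edge-ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Mader's two min--max theorems on packing paths between terminals, the vertex-disjoint and the edge-disjoint one, to all countable graphs, in the structural form known from the Erd\H{o}s--Menger theorem. More generally, the graph may be arbitrary as long as it has no uncountable packing. The first result unifies the countable cases of the infinite Menger and Tutte--Berge theorems. The second settles the countable case of a conjecture of Jo\'o (2023).

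The proof rests on a notion of wave for any number of terminal classes, in which separation is replaced by strong maximality. Using the tree-cut decompositions of Kurkofka (2022) and Pitz (2025), we then admit edge-ends as terminals, without the Eulerian hypothesis of earlier packing theorems for edge-ends.
\end{abstract}

\maketitle

\section{Introduction}

The edge-ends of a graph, introduced by Hahn, Laviolette and \v{S}ir\'a\v{n} \cite{HLS}, are the points at infinity that finite edge cuts can tell apart. Their topology is by now well understood. Pitz \cite{Pitz} displayed all of them by one tree-cut decomposition and deduced a metrization theorem, and Real \cite{Real} characterised the spaces that arise. Their combinatorial purpose is to help carry the theorems of finite edge-connectivity over to infinite graphs. Here a central piece has been missing. The general problem of packing paths between many terminals was solved for finite graphs by Mader \cite{MaderE,MaderV} in 1978. To our knowledge, neither of his two theorems has been extended to countable graphs, even when all terminals are vertices.

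Such an extension should not merely equate two cardinals, since for infinite cardinals any maximal packing would do. As Erd\H{o}s proposed for Menger's theorem, one asks instead for a packing and an obstruction that fit each other exactly. For Menger's theorem this was achieved by Aharoni \cite{Ah87} in countable graphs and by Aharoni and Berger \cite{AB} in general. For matchings, the corresponding results are due to Steffens \cite{St} and Aharoni \cite{Ah88}.

A \emph{network} $\cG=(G,A,c)$ consists of a graph $G=(V,E)$, a set $A\subseteq V$ of \emph{terminals}, and a colouring $c$ of $A$ with any number of colours. A \emph{link} (often called an $\cS$-path) is a path that joins two terminals of different colours and has no inner vertex in $A$. A \emph{packing} is a set of disjoint links. Our main result is the following.

\begin{restatable}{theorem}{vertexthm}\label{thm_vertex}
Let $\cG$ be a network with no uncountable packing. Then there are a packing $\cP$, disjoint sets $X,B\subseteq V$ and a partition $\cU$ of $V\setminus X$ such that:
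\begin{itemize}
\item[\upshape(B1)] $B$ contains all terminals outside $X$, and both ends of every edge between two distinct parts of $\cU$;
\item[\upshape(B2)] every link meets $X$ or has an edge inside a part;
\item[\upshape(B3)] on each path of $\cP$ one can mark either one vertex of $X$, or two vertices of $B$ from the same part, so that all of $X$ is marked and each part has at most one unmarked vertex of $B$.
\end{itemize}
\end{restatable}

In a finite network, (B3) says that $|\cP|=|X|+\sum_{U\in\cU}\lfloor |B\cap U|/2\rfloor$, which is Mader's formula. Two colours give the setting of Menger's theorem. If all terminals have different colours, we obtain an infinite version of Gallai's $A$-path theorem \cite{Gallai}. If moreover $A=V$, then packings are matchings.

For edge-disjoint paths, write $\delta(Y)$ for the set of edges with exactly one end in $Y$. An \emph{$A$-path} joins two distinct vertices of $A$ and has no inner vertex in $A$.

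\begin{restatable}{theorem}{edgethm}\label{thm_edge}
Let $A$ be a set of vertices in a multigraph $G$ with no uncountable set of edge-disjoint $A$-paths. Then there are a set $\cP$ of edge-disjoint $A$-paths and disjoint vertex sets $X_a\ni a$, for $a\in A$, such that:
\begin{itemize}
\item[\upshape(E1)] every $a$--$b$ path in $\cP$ has exactly one edge in $\delta(X_a)$, exactly one in $\delta(X_b)$, and none in $\delta(X_d)$ for $d\neq a,b$;
\item[\upshape(E2)] $\cP$ uses every edge between two distinct sets $X_a$, and all but at most one edge of $\delta(C)$ for every component $C$ of $G-\bigcup_a X_a$.
\end{itemize}
\end{restatable}

Jo\'o \cite{Joo1} conjectured this conclusion for all graphs. The closest earlier results are his infinite Lov\'asz--Cherkassky theorems \cite{Joo1,Joo2}, which assume that no set $Y$ of non-terminals has $|\delta(Y)|$ finite and odd. Under parity assumptions of this kind, ends were admitted as terminals by Jacobs, Jo\'o, Knappe, Kurkofka and Melcher \cite{JJKKM} for locally finite graphs, and edge-ends by Aurichi and Real \cite{AR}. Our third result needs no such assumption. By an \emph{arc} we mean a path, ray or double ray. It \emph{joins} two points of the space $\|G\|$ of vertices and edge-ends, namely its end-vertices or the edge-ends of its tails. See \S\ref{subsec_background} for the definitions.

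\begin{restatable}{theorem}{endthm}\label{thm_ends}
Let $G$ be a connected graph and let $A_i$, for $i\in I$, be disjoint non-empty sets of vertices and undominated edge-ends. Suppose that no edge-end in $A_i$ lies in the closure of $\bigcup_{j\ne i}A_j$, and that there is no uncountable set of edge-disjoint arcs joining distinct sets $A_i$. Then there are a set $\cP$ of edge-disjoint such arcs and disjoint vertex sets $X_i$, for $i\in I$, with the following properties. Each $X_i$ contains the vertices of $A_i$ and includes a region around each edge-end of $A_i$, and \textup{(E1)} and \textup{(E2)} hold with $A_i$--$A_j$ arcs in place of $a$--$b$ paths.
\end{restatable}

Most of the work goes into Theorem~\ref{thm_vertex}, which we prove in Section~\ref{sec_2}. The outline follows Podewski and Steffens \cite{PS} and Aharoni \cite{Ah87}: factor out a maximal `wave', then link the remaining terminals one at a time. For two colours, a wave is a system of paths whose last vertices form a separator. For more colours, parity obstructions make separators insufficient. We therefore define waves by an optimality property, and use Mader's finite theorem as a black box to find them. In Section~\ref{sec_3} we deduce Theorems~\ref{thm_edge} and~\ref{thm_ends}.

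Our method does not reach uncountable packings. In particular, it recovers the theorems of \cite{Ah88,AB} only when all packings are countable, and it leaves the following open.

\begin{problem}
Do Theorems~\ref{thm_vertex} and~\ref{thm_edge} hold without the restriction on the size of packings?
\end{problem}

\section{Waves and vertex-disjoint paths}\label{sec_2}

For standard notions we refer to \cite{Diestel}. Two sets $\cP,\cQ$ are \emph{close} if their symmetric difference is finite, and then we put $[\cQ:\cP]=|\cQ\setminus\cP|-|\cP\setminus\cQ|$. Note that $[\cR:\cP]=[\cR:\cQ]+[\cQ:\cP]$. For a non-terminal $v$, we write $\cG+v$ for any network obtained by making $v$ a terminal, of an old or a new colour. We shall often use that a connected subgraph with two terminals of different colours contains a link.

\subsection{Strongly maximal packings and barriers}

We use Mader's theorem in the form given in \cite{Sch}.

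\begin{thm}[Mader]\label{thm_finite}
In a finite network, the largest size of a packing is the minimum of $|X|+\sum_{U\in\cU}\lfloor |B\cap U|/2\rfloor$ over all triples $(X,B,\cU)$ satisfying \textup{(B1)} and \textup{(B2)}.
\end{thm}

A triple satisfying (B1)--(B3) is a \emph{barrier} for $\cP$. By considering a maximal subpath inside a part, we see that (B1) implies:
\begin{equation}\label{two}\tag{$*$}
\parbox{0.85\textwidth}{\emph{A path in $G-X$ with both ends in $B$ and an edge inside the part $U$ contains two vertices of $B\cap U$.}}
\end{equation}
A packing $\cP$ is \emph{strongly maximal} if $|\cQ\setminus\cP|\le|\cP\setminus\cQ|$ for every packing $\cQ$.

\begin{lemma}\label{lem_barrier}
The following are equivalent for a packing $\cP$ in any network:
\begin{enumerate}
\item $\cP$ is strongly maximal;
\item every finite packing $\cQ$ meets at least $|\cQ|$ paths of $\cP$;
\item $\cP$ has a barrier.
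\end{enumerate}
\end{lemma}

\begin{proof}
If $\cQ$ violates (2), then substituting $\cQ$ for the paths it meets gives a close packing that violates (1). Conversely, assume (2) and let $\cQ$ be any packing. If $\cP\setminus\cQ$ is finite, apply (2) to the finite subsets of $\cQ\setminus\cP$. If it is infinite, its paths have only $|\cP\setminus\cQ|$ vertices, and each path of $\cQ\setminus\cP$ contains one of these. This proves (1).

$(3)\Rightarrow(2)$. By (B2) and \eqref{two}, we can assign to each $Q\in\cQ$ a vertex of $X$ on $Q$, or a part $U$ such that $Q$ has two vertices in $B\cap U$. Distinct vertices of $X$ are marks of distinct paths of $\cP$. If $m$ paths are assigned to $U$, they contain at least $2m-1$ marked vertices of $U$, so they meet at least $m$ paths marked in $U$. Summing up gives (2).

$(2)\Rightarrow(3)$. A barrier with its marks is described by Boolean variables saying which vertices are in $X$, in $B$ or marked, and which pairs share a part. The requirements form a set of conditions on finitely many variables each. By compactness it suffices to satisfy finitely many of them. Choose a finite vertex set $F$ that contains all vertices involved and includes every path of $\cP$ that it meets. By (2), the paths of $\cP$ inside $F$ form a largest packing in $G[F]$. Take a minimising triple from Theorem~\ref{thm_finite}. By (B2) and \eqref{two}, we can mark one vertex of $X$ or two vertices of some $B\cap U$ on each of these paths. Equality in Theorem~\ref{thm_finite} now forces (B3) in $G[F]$.
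\end{proof}

Next we show that a packing which can be improved can be improved with little disturbance. The argument adapts the exchange step in Schrijver's proof \cite{Sch} of Theorem~\ref{thm_finite}.

\begin{lemma}\label{lem_exchange}
Let $\cL$ be a packing that is not strongly maximal. Let $\cS$ be a set of disjoint, possibly trivial paths avoiding $\cL$, each leading from a terminal to a terminal of the same colour with no terminal in between. Then there is a packing $\cL'$ close to $\cL$ whose ends are the ends of $\cL$ and two further terminals $x,y$. Moreover, every path of $\cS$ that meets $\cL'$ either starts in $x$ or $y$, or meets $\cL'$ only in its last vertex, which is then $x$ or $y$.
\end{lemma}

\begin{proof}
Call an edge \emph{new} if it lies on no path of $\cL\cup\cS$. Every link not in $\cL$ has a new edge. By Lemma~\ref{lem_barrier} there is a packing $\cL'$ close to $\cL$ with $[\cL':\cL]=1$. Choose one with fewest new edges and, subject to this, with fewest ends that are last vertices of non-trivial paths in $\cS$.

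Suppose that some $R\in\cL$ has an end $s$ that is not an end of $\cL'$. If $R$ avoids $\cL'$, we can substitute it for a path of $\cL'\setminus\cL$ and save new edges. So let $w$ be the first vertex of $R$, starting from $s$, on a path $Q\in\cL'$. It divides $Q$ into two halves. If one half has no new edge, then this half is the rest of $R$, and we replace $Q$ by $R$. Otherwise we keep a half whose terminal differs in colour from $s$, and replace the other half by $sRw$. Both options save new edges, a contradiction. Hence the ends of $\cL'$ are those of $\cL$ and two more, $x$ and $y$.

Now suppose that $R\in\cS$ starts in $s\notin\{x,y\}$, and that its first vertex $w$ on a path $Q\in\cL'$ is not its last vertex. Then $w$ is not a terminal. Again keep a half of $Q$ whose terminal differs in colour from $s$, and replace the other half by $sRw$. The discarded half has a new edge or ends in the last vertex of $R$. Either contradicts the choice of $\cL'$.
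\end{proof}

\subsection{Fronts and waves}

Let $Z\subseteq V$. A \emph{stub} for $Z$ is a possibly trivial path whose first vertex is its only terminal, and whose last vertex, its \emph{tip}, is its only vertex in $Z$. A \emph{front} is a triple $W=(Z,\cL,\cS)$ in which $\cL$ is a packing avoiding $Z$, and $\cS$ is a set of disjoint stubs for $Z$ that avoid $\cL$ and cover all terminals in $Z$. Each tip inherits the colour of the first vertex of its stub. The other vertices of $Z$ are \emph{blank}. We write $A(W)$ for the set of terminals covered by $\cL\cup\cS$, and call $W$ \emph{full} if $A(W)=A$. The unique front with $Z=V$ is \emph{trivial}.

A front $W$ determines two networks.
\begin{itemize}
\item The \emph{remainder} $\cG/W$ is the graph $G[Z]$ with the tips as terminals.
\item The \emph{rear} $\cG^W$ is obtained by deleting all edges inside $Z$ and then adding, for each blank vertex, a \emph{twin} with the same neighbours. Its terminals are the vertices of $A\cup Z$ and the twins. Tips and vertices of $A$ keep their colours, while every blank vertex and every twin gets a new colour of its own.
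\end{itemize}
We call $W$ a \emph{wave} if $\cL$ is strongly maximal in $\cG^W$. The trivial front is a wave. A network is \emph{loose} if it has no other wave, and \emph{unhindered} if all its waves are full. Loose networks are unhindered.

A front $W'=(Z',\cL',\cS')$ of $\cG/W$ can be composed with $W$. Prolong each path of $\cL'\cup\cS'$ at its terminals by the stubs of $\cS$ ending there, discard the unused stubs of $\cS$, and keep $\cL$. This gives a front $W*W'$ of $\cG$ with remainder $(\cG/W)/W'$. It is full if $W$ and $W'$ are. It also \emph{extends} $W$, by which we mean that the set $Z$ does not grow, all links are kept, and every stub is kept whose tip stays in the remainder.

Suppose that $W_\alpha=(Z_\alpha,\cL_\alpha,\cS_\alpha)$, for $\alpha$ below some limit ordinal, are fronts each extending the earlier ones. Their \emph{limit} $W$ is the front formed by $\bigcap Z_\alpha$, by $\bigcup\cL_\alpha$, and by the stubs that lie in $\cS_\alpha$ for all large $\alpha$. The \emph{status} of a vertex (outside the remainder, blank, or tip of a given colour) is eventually the same in $W_\alpha$ as in $W$. So every finite packing of $\cG^W$ is a packing of $\cG^{W_\alpha}$ for all large $\alpha$.

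\begin{lemma}\label{lem_waves}
Compositions and limits of waves are waves. Every network has a wave with loose remainder.
\end{lemma}

\begin{proof}
For limits, combine the preceding observation with Lemma~\ref{lem_barrier}(2).

Let $W$ be a wave of $\cG$ and $W'$ a wave of $\cG/W$. A blank vertex of $W*W'$ is blank in both, and we use the same twin for it in all three rears. By Lemma~\ref{lem_barrier}(2), it suffices to show that every link $Q$ of $\cG^{W*W'}$ contains a link of $\cG^W$ or of $(\cG/W)^{W'}$. Call a vertex of $Q$ \emph{coloured} if it is an end of $Q$ or a tip of $W$; if it is both, its two colours agree. Some subpath $Q'$ has differently coloured ends and no coloured inner vertex. If no edge of $Q'$ belongs to $\cG^W$, then $Q'$ is a link of $(\cG/W)^{W'}$. Otherwise, extend such an edge along $Q'$ in both directions up to the nearest terminals of $\cG^W$. The resulting path lies in $\cG^W$, and it is all of $Q'$ or ends in a blank vertex of $W$. In both cases it is a link of $\cG^W$.

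For the last assertion, start with the trivial wave, compose with non-trivial waves of the remainder as long as possible, and take limits at limit steps. The remainders shrink strictly, so this process ends.
\end{proof}

\subsection{Changing one vertex of a loose network}

Our next aim is to show that a loose network stays unhindered when a terminal is deleted or created. A \emph{$Z$-system} is a set $\cR$ of disjoint paths, each of which is a link (possibly meeting $Z$) or a stub for $Z$. We write $A(\cR)$ for the set of terminals it covers.

\begin{lemma}\label{lem_augment}
Let $\cR$ be a $Z$-system in an unhindered network $\cG$ with $A(\cR)\neq A$. Then there is a $Z$-system $\cR'$ close to $\cR$ with $A(\cR')\supsetneq A(\cR)$.
\end{lemma}

\begin{proof}
Form a network $\cG^*$ by adding a clique $N$ of terminals with distinct new colours, all joined to all of $Z$. The clique has one vertex for each stub of $\cR$ and one further vertex $o$. Prolonging each stub to its own vertex of $N$ turns $\cR$ into a packing $\cP$ of $\cG^*$.

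If $\cP$ is not strongly maximal, Lemma~\ref{lem_exchange} gives a close packing that covers two more terminals, at least one of them in $A$. Delete its links inside $N$, and cut each of its links from $A$ to $N$ at the first vertex in $Z$. This gives $\cR'$.

So suppose that $\cP$ has a barrier $(X,B,\cU)$. We construct a wave of $\cG$ that is not full, which is a contradiction. The terminal $o$ is uncovered, so it is the unmarked vertex of $B$ in some part $K$. By (B2) we have $N\subseteq K\cup X$. Hence all vertices of $N\cup(B\cap K)$ other than $o$ are marked. A terminal $t\in A\setminus A(\cR)$ is also an unmarked vertex of $B$, so $t\notin K$.

Put $Z^*=K\cap V$. Let $\cL^*$ consist of the paths of $\cP$ marked in $X\cap V$ or in a part other than $K$. Such a path $P$ avoids $N\cup(B\cap K)$ and has at most one vertex in $X$. If $P$ met $K$, we could reach $K$ from one of its ends without meeting $X$, and the first vertex in $K$ would lie in $B$. Thus $\cL^*$ is a packing of $\cG$ avoiding $Z^*$.

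Every $b\in B\cap Z^*$ is a mark of a path $P\in\cP$, and $P$ avoids $X$. The first and the last vertex of $P$ in $K$ lie in $B$, so they are its two marks. Hence $b$ is the first vertex in $K$ as seen from one end of $P$, and the segment $S_b$ from this end to $b$ is a stub for $Z^*$ in $\cG$. No $S_b$ has an edge inside a part: otherwise, by \eqref{two}, the path $P$ would contain a marked vertex outside $K$. The stubs $S_b$ are disjoint, and with $Z^*$ and $\cL^*$ they form a front $W^*$ of $\cG$ that does not cover $t$.

Let $Q$ be a link of $\cG^{W^*}$ that avoids $X$. Blank vertices of $W^*$ are not in $B$, so all their neighbours in $\cG^{W^*}$ lie in $X$. Hence $Q$ is a path of $G$ whose ends are tips or terminals, and so lie in $B$. The union of $Q$ with the stubs at its ends contains a link of $\cG^*$ that avoids $X$. By (B2), therefore, $Q$ has an edge inside a part $U$, and $U\ne K$ by the definition of the rear. By \eqref{two}, it has two vertices in $B\cap U$. The count in the proof of Lemma~\ref{lem_barrier} now shows that every finite packing $\cQ$ of $\cG^{W^*}$ meets at least $|\cQ|$ paths of $\cL^*$. So $W^*$ is a wave.
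\end{proof}

A wave, by contrast, admits no such augmentation.

\begin{lemma}\label{lem_count}
Let $W=(Z,\cL,\cS)$ be a wave of $\cG$, and let $\cH$ be either $\cG$ or obtained from $\cG$ by turning one terminal into a non-terminal. Let $\cR$ be a $Z$-system in $\cH$ that is close to $\cL\cup\cS$ and satisfies $[A(\cR):A(W)]\geq 0$, where $A(\cR)$ refers to the terminals of $\cH$. Then $[A(\cR):A(W)]=0$, and $\cH$ has a wave with remainder $\cG/W$ whose paths are subpaths of paths in $\cR$.
\end{lemma}

\begin{proof}
Let $(\cL\cup\cS)\setminus\cR$ consist of $\ell$ links and $s$ stubs, and let $p$ be the number of links in $\cR\setminus(\cL\cup\cS)$ that avoid $Z$. On the other paths of $\cR\setminus(\cL\cup\cS)$, call the segment from a terminal of $\cH$ to the nearest vertex of $Z$ an \emph{arm}, and give it the colour of this terminal. The arms are disjoint, except that the two arms of a link may share their last vertex.

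At each tip of $W$ where an arm ends, set one arm aside, choosing one of the tip's colour if possible. Say that $d$ arms are set aside and $q$ remain. Clearly $d\le s$. Every remaining arm ends in a blank vertex or in a tip of another colour. If two of them end in the same blank vertex, redirect one to its twin. The remaining arms and the $p$ links are then disjoint, each contains a link of $\cG^W$, and they avoid $\cL\cap\cR$. Since $W$ is a wave, $p+q\le\ell$. On the other hand,
\[0\le[A(\cR):A(W)]=(2p+q+d)-(2\ell+s).\]
So $p=\ell$, $q=0$ and $d=s$, and equality holds. Each arm set aside has the colour of its tip, since otherwise we could add it to the $p$ links and obtain $p+1\le\ell$.

Thus, cutting down to the arms turns $\cR$ into a front $W'=(Z,\cL',\cS')$ of $\cH$ with remainder $\cG/W$ and $[\cL':\cL]=0$. Every link of $\cH^{W'}$ contains a link of $\cG^W$. So every packing $\cQ$ of $\cH^{W'}$ close to $\cL'$ satisfies $[\cQ:\cL']=[\cQ:\cL]\le0$, by Lemma~\ref{lem_barrier}(2) for $\cL$. Hence $W'$ is a wave.
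\end{proof}

\begin{lemma}\label{lem_delete}
Let $v$ be a terminal of an unhindered network $\cG$, and let $W$ be a wave of $\cG-v$ that is not full. Then $\cG$ has a wave with the same remainder in which $v$ lies on a link.
\end{lemma}

\begin{proof}
Write $W=(Z,\cL,\cS)$. Together with the trivial path $v$, the set $\cL\cup\cS$ is a $(Z+v)$-system in $\cG$. Lemma~\ref{lem_augment} gives a close $(Z+v)$-system $\cR$ with $A(\cR)\supsetneq A(W)+v$. Its path $P$ at $v$ is trivial or a link. If $P$ is trivial, delete it; if $P$ meets $Z$, cut it down to the stub from its other end. Either would give a $Z$-system in $\cG-v$ covering more than $A(W)$, contrary to Lemma~\ref{lem_count}. So $P$ is a link avoiding $Z$.

Applied to $\cR\setminus\{P\}$, Lemma~\ref{lem_count} yields a wave $W'$ of $\cG-v$ that avoids $P$ and has the same remainder as $W$. Adding $P$ gives a front $W''$ of $\cG$ with $\cG^{W''}-v=(\cG-v)^{W'}$. It has one more link than $W'$, while deleting $v$ destroys at most one link of any packing. So $W''$ is a wave.
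\end{proof}

\begin{lemma}\label{lem_perturb}
Let $\cG$ be loose. Then $\cG-v$ is unhindered for every terminal $v$, and $\cG+v$ is unhindered for every non-terminal $v$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem_delete}. For the second, suppose that $W=(Z,\cL,\cS)$ is a wave of $\cG+v$ that is not full. Then $Z\ne V$. Deleting the path at $v$, if there is one, turns $\cL\cup\cS$ into a $Z$-system $\cR$ of $\cG$. We have $[A(\cR):A(W)]=-k$ for some $k\in\{0,1,2\}$, and $\cR$ misses at least $k$ terminals of $\cG$ because $W$ is not full. After at most $k$ applications of Lemma~\ref{lem_augment} in $\cG$, we can apply Lemma~\ref{lem_count}. It gives a wave of $\cG$ with the same set $Z$, although $\cG$ is loose.
\end{proof}

\subsection{Linking one terminal}

The next lemma is the core of the proof. The idea of exploring the network by a tree that grows from the given terminal comes from the proofs of the Erd\H{o}s--Menger theorem \cite{Ah87,AB}. With more than two colours, a part of the network may accept two paths from the tree but not one. This is dealt with in Claims~\ref{clm_prune} and~\ref{clm_max}.

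\begin{lemma}\label{lem_key}
Let $a$ be a terminal of a countable loose network $\cG$. Then $\cG$ has a full front with loose remainder in which $a$ lies on a link.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem_waves}, every unhindered network has a full wave with loose remainder. Composing with such a wave, we see:
\begin{equation}\label{no}\tag{$**$}
\parbox{0.85\textwidth}{\emph{No full front of $\cG$ in which $a$ lies on a link has an unhindered remainder.}}
\end{equation}
Let $i=c(a)$. A \emph{stage} is a pair $(T,W)$, where $T\subseteq G$ is a finite tree rooted at $a$ that contains no other terminal, and $W=(Z,\cL,\cS)$ is a full wave of $\cG-T$ with loose remainder $\cZ$. By Lemma~\ref{lem_perturb} there is a stage with $V(T)=\{a\}$. The following claims concern an arbitrary stage.

\begin{clm}\label{clm_grow}
Every tip adjacent to $T$ has colour $i$. If a blank vertex $v$ is adjacent to $T$, then there is a stage $(T',W')$ in which $T'$ is $T$ with the new leaf $v$, and $W'$ extends $W$.
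\end{clm}

If a tip $z$ of another colour were adjacent to $T$, we could prolong its stub through $T$ to $a$. This would give a full front with remainder $\cZ-z$, contrary to \eqref{no} and Lemma~\ref{lem_perturb}.

Now let $v$ be blank and adjacent to $T$, and let $W_1$ be a wave of $\cZ-v$ with loose remainder. The front $(Z-v,\cL,\cS)$ is a full wave of $\cG-T'$ with remainder $\cZ-v$. If $W_1$ is full, we take the composition of these two waves as $W'$. Suppose that $W_1$ is not full. Adding the stub $aT'v$ to $W$ gives a full front of $\cG$ with remainder $\cZ+v$, which is unhindered. By Lemma~\ref{lem_delete}, the network $\cZ+v$ has a wave, necessarily full, with loose remainder and with $v$ on a link. The composition contradicts \eqref{no}. This proves the claim.

\medskip
For $T_0\subseteq V(T)$, let $\cH(T_0)$ be obtained from the rear $(\cG-T)^W$ by adding the vertices of $T_0$ as terminals of colour $i$, together with their edges to $G-T-Z$.

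\begin{clm}\label{clm_pair}
If $\cL$ is not strongly maximal in $\cH(T_0)$, then $\cH(T_0)$ has a packing that avoids $\cS$ and whose ends are those of $\cL$ and two vertices of $T_0$.
\end{clm}

Apply Lemma~\ref{lem_exchange} to $\cL$ and $\cS$ in $\cH(T_0)$ to obtain $\cL'$, $x$ and $y$. Since $W$ is a wave, we may assume that $x\in T_0$. If also $y\in T_0$, we are done. Otherwise, as $W$ is full, there are two cases.

First, $y$ may be an end of a stub $S\in\cS$, with tip $z$ say. Then all other stubs avoid $\cL'$. If $y$ is not the first vertex of $S$, then $S$ meets $\cL'$ only in $y=z$, and we prolong the link at $y$ along $S$. We also prolong the link at $x$ through $T$ to $a$. With the stubs other than $S$, this gives a full front of $\cG$ with remainder $\cZ-z$, contrary to \eqref{no}.

Second, $y$ may be a blank vertex or a twin; by symmetry, let it be blank. Then all stubs avoid $\cL'$. Suppose that the link at $y$ ends in $x$. As $\cH(T_0)$ has no edge between $T_0$ and $Z$, the neighbour $w$ of $y$ on this link is an inner vertex. Replacing the link by the path from $y$ via $w$ to the twin of $y$ then improves $\cL$ within $(\cG-T)^W$, which is impossible. So the link at $y$ ends in a terminal of $\cG$, and we can regard it as a stub with tip $y$. Prolonging the link at $x$ to $a$ now gives a full front with remainder $\cZ+y$. This contradicts \eqref{no} and proves the claim.

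\medskip
Call a leaf of $T$ \emph{dead} if it differs from $a$ and has no blank neighbour.

\begin{clm}\label{clm_prune}
If $u$ is a dead leaf, then $(T-u,W)$ is a stage.
\end{clm}

Only the wave property needs checking. By Claim~\ref{clm_pair}, the packing $\cL$ is strongly maximal in $\cH(\{u\})$. So it suffices to show that every link of $(\cG-(T-u))^W$ through $u$ contains a link of $\cH(\{u\})$. Follow it to $u$ from an end whose colour is not $i$. All neighbours of $u$ in $Z$ are tips of colour $i$, so this segment lies in $\cH(\{u\})$, as required.

\begin{clm}\label{clm_max}
If $T$ has no dead leaf, then $\cL$ is strongly maximal in $\cH(V(T))$.
\end{clm}

Otherwise Claim~\ref{clm_pair} gives a packing with two ends $x,y\in T$. They have the same colour, so they lie on different links. We may assume that $y$ is not on the path $aTx$. Choose a leaf $u\geq y$ of $T$ and a blank neighbour $v$ of $u$. Prolong the link at $x$ along $xTa$, and prolong the link at $y$ along $yTu$ and on to $v$. These two extensions are disjoint, and the second path has become a stub. We obtain a full front with remainder $\cZ+v$, contrary to \eqref{no}. This proves the claim.

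\medskip
Now enumerate $V$, and use Claim~\ref{clm_grow} to construct stages $(T_n,W_n)$ for $n\in\mathbb N$. In each step add the first blank vertex adjacent to $T_n$, or repeat the stage if there is none. Let $W$ be the limit of the $W_n$, viewed as fronts of $\cG$. By construction, no blank vertex of $W$ is adjacent to any $T_n$. We show that $W$ is a wave of $\cG$. As $W$ does not cover $a$, this contradicts looseness.

Let $\cQ$ be a finite packing of $\cG^W$. Choose $n$ so that all vertices of $\cQ$ have the same status in $W_n$ as in $W$. Deleting dead leaves one by one, we obtain a stage $(T,W_n)$ with $T\subseteq T_n$ and no dead leaf. Consider its network $\cH(V(T))$. A path $Q\in\cQ$ that avoids $T$ is a link of this network. If $Q$ meets $T$, follow it from an end whose colour is not $i$ to its first vertex in $T$. If this end is a tip, a blank vertex or a twin, then it is not adjacent to $T$. So this segment is a link of $\cH(V(T))$. By Claim~\ref{clm_max}, the packing $\cQ$ meets at least $|\cQ|$ links of $W_n$, and these are links of $W$.
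\end{proof}

\subsection{Mader's theorem for vertex-disjoint paths}

We can now prove our main result.

\vertexthm*

\begin{proof}
By Lemma~\ref{lem_barrier} it suffices to find a strongly maximal packing.

Assume first that $G$ is countable. Let $W$ be a wave with loose remainder $\cZ$, and enumerate the terminals of $\cZ$ as $a_1,a_2,\ldots$. Starting from the trivial front $W_0$, we construct full fronts $W_n$ of $\cZ$ with loose remainders, each extending the previous one, such that $a_n$ lies on a link of $W_n$. If $a_n$ already lies on a link of $W_{n-1}$, put $W_n=W_{n-1}$. Otherwise $a_n$ starts a stub. Apply Lemma~\ref{lem_key} to its tip in $\cZ/W_{n-1}$, and compose.

The links of all the $W_n$ form a packing $\cL$ that covers every terminal of $\cZ$. It is strongly maximal, because $m$ disjoint links have $2m$ ends, and these lie on at least $m$ paths of $\cL$. Thus $(\emptyset,\cL,\emptyset)$ is a wave of $\cZ$. Its composition with $W$ is a wave of $\cG$ whose rear is $\cG$ itself, so its links form a strongly maximal packing. (In hindsight, $\cZ$ was empty.)

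We reduce the general case to the countable one; compare \cite{AD}. The vertex set $Y$ of an inclusion-wise maximal packing is countable and meets every link. Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$ with $\cG,Y\in M$, and put $V_0=V\cap M\supseteq Y$. An \emph{ear} is a path from $V_0$ to $V_0\cup A$ that is not contained in $G[V_0]$ and has no inner vertex in $V_0\cup A$. Every link consists of ears and edges of $G[V_0]$. Obtain a countable network $\cG_0$ from the one induced on $V_0$ as follows.
\begin{itemize}
\item If an ear joins $x,y\in V_0$, add the edge $xy$.
\item If an ear joins $x\in V_0$ to a terminal outside $V_0$ of colour $j\in M$, attach to $x$ a pendant terminal of colour $j$.
\item If an ear joins $x\in V_0$ to a terminal whose colour is not in $M$, attach to $x$ two pendant terminals, each with a new colour of its own.
\end{itemize}
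Each addition is made only once for given $x,y$, or $x,j$, or $x$.

For each addition and every countable set $D$ of vertices and colours, there is a path of the same kind that has no inner terminal and avoids $D$, except in its prescribed ends $x$ or $x,y$. Here a path of the third kind is one that leads from $x$ to a terminal with colour outside $D$. Indeed, if $D\in M$, then $D\subseteq M$ and the given ear is a witness. The claim for all $D$ follows by elementarity.

Let $\cP_0$ be a strongly maximal packing of $\cG_0$. Replace its added edges, one at a time, by ears that avoid all vertices outside $V_0$ used so far. For the third kind, use colours that lie outside $M$ and have not been used before. This gives a packing $\cP$ of $\cG$ whose paths have the same vertices in $V_0$ as before. Conversely, any finite packing $\cQ$ of $\cG$ becomes a packing of $\cG_0$ when its ears are replaced by added edges. That packing meets at least $|\cQ|$ paths of $\cP_0$. Two links of $\cG_0$ that meet also share a vertex of $V_0$, so $\cQ$ meets at least $|\cQ|$ paths of $\cP$. Hence $\cP$ is strongly maximal.
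\end{proof}

\section{Edge-disjoint paths between vertices and edge-ends}\label{sec_3}

\subsection{Mader's theorem for edge-disjoint paths}

We need the finite theorem from \cite{MaderE}.

\begin{thm}[Mader]\label{thm_finiteedge}
In a finite multigraph $G$, the largest number of edge-disjoint $A$-paths is the minimum of $\frac12\bigl(\sum_{a\in A}|\delta(X_a)|-q\bigr)$ over all families of disjoint vertex sets $X_a\ni a$, where $q$ counts the components $C$ of $G-\bigcup_a X_a$ with $|\delta(C)|$ odd.
\end{thm}

Each $A$-path contributes at least $2$ to $\sum_a|\delta(X_a)|$ and uses an even number of edges from each $\delta(C)$. Hence a largest set of paths and a minimising family satisfy (E1) and (E2).

\edgethm*

\begin{proof}
Delete all loops and subdivide every edge once. Define a network on the edges of the resulting graph, in which two edges are adjacent if they share a vertex outside $A$. Its terminals are the edges incident with $A$, coloured by their end in $A$. The edges of an $A$-path form a link. Conversely, every link $L$ includes the edge set of an $A$-path $P_L$. So the network has no uncountable packing, and by Theorem~\ref{thm_vertex} it has a strongly maximal packing $\cL$. Let $\cP=\{P_L\colon L\in\cL\}$, viewed in $G$.

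Every finite set $\cQ$ of edge-disjoint $A$-paths shares edges with at least $|\cQ|$ paths of $\cP$. For otherwise, let $\cL_0$ be the finite set of links in $\cL$ met by $\cQ$. Adding to $\cQ$ those $P_L$ with $L\in\cL_0$ that are edge-disjoint from it gives a packing of more than $|\cL_0|$ links that meets only $\cL_0$. This contradicts Lemma~\ref{lem_barrier}.

Call an edge \emph{used} if it lies on a path of $\cP$. We claim that $V(G)$ has a partition into classes, each labelled \emph{core} or \emph{free}, such that:
\begin{enumerate}[label=(\alph*)]
\item the vertices of $A$ lie in distinct core classes;
\item for every $P\in\cP$ and every core class $Y$, the number of edges of $P$ in $\delta(Y)$ equals the number of ends of $P$ in $Y$;
\item no edge joins two distinct free classes, and every edge between two distinct core classes is used;
\item for every free class $F$, at most one edge of $\delta(F)$ is unused.
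\end{enumerate}
Each instance of these conditions concerns finitely many vertices, so by compactness it suffices to satisfy finitely many instances. Take a finite subgraph $H$ that contains everything involved and, with each used edge, its entire path. By the previous paragraph, the paths of $\cP$ in $H$ form a largest set of edge-disjoint $A$-paths in $H$. Apply Theorem~\ref{thm_finiteedge} to $H$, and take the sets of a minimising family as core classes and the remaining components as free classes. This proves the claim.

Let $X_a$ be the class of $a$. Then (b) and (c) give (E1) and the first half of (E2). Let $C$ be a component of $G-\bigcup_a X_a$ with an unused edge $e\in\delta(C)$. By (c), the end of $e$ in $C$ lies in a free class $F$. Every other edge of $\delta(F)$ is used and leads to a core class, which by (b) meets $A$. So all edges of $\delta(F)$ lead to $\bigcup_a X_a$. Hence $C\subseteq F$ and $\delta(C)\subseteq\delta(F)$, and $e$ is the only unused edge of $\delta(C)$.
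\end{proof}

\subsection{Background on edge-ends}\label{subsec_background}

An \emph{edge-end} of a graph $G$ is an equivalence class of rays, two rays being equivalent if for every finite set $F$ of edges they have tails in the same component of $G-F$. If $\delta(D)$ is finite, an edge-end \emph{lives} in the vertex set $D$ if its rays have tails in $D$. We say that $D$ \emph{hosts} a set of edge-ends if $\delta(D)$ is finite and all of them live in $D$. A \emph{region} is a connected vertex set $C$ with $\delta(C)$ finite, and it is a region \emph{around} each edge-end living in it. The regions, each taken together with these edge-ends, form a basis of the space $\|G\|$. An edge-end is \emph{dominated} if some vertex lies in all regions around it. No finite cut separates it from such a vertex, which is why Theorem~\ref{thm_ends} uses vertices in place of dominated edge-ends.

Kurkofka \cite{Kurkofka} showed that every connected graph has a tree-cut decomposition of finite adhesion into its $\omega$-edge blocks, and Pitz showed that it displays the edge-ends. We use the following part of these results; see \cite[Theorem~2.4, Lemma~2.5 and Theorem~3.1]{Pitz}.

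\begin{thm}[Kurkofka; Pitz]\label{thm_treecut}
For every connected graph $G$ there are a rooted tree $T$ and a partition $(V_t)_{t\in T}$ of $V(G)$ such that the sets $C_t=\bigcup_{s\ge t}V_s$ have the following properties. Each $\delta(C_t)$ is finite. For every undominated edge-end $\omega$ there is a rooted ray $t_0t_1\ldots$ in $T$ such that $\omega$ lives in all the sets $C^\omega_n:=C_{t_n}$, and every region around $\omega$ includes one of them.
\end{thm}

We also need a Menger-type fact for sets of edge-ends, in the spirit of \cite{AR,BDS}. We include a proof, since our sets need not be closed.

\begin{lemma}\label{lem_rays}
Let $G$ be connected, and let $D$ host a non-empty set $S$ of undominated edge-ends. Suppose that $|\delta(D')|\geq|\delta(D)|$ for every $D'\subseteq D$ hosting $S$. Then there are edge-disjoint rays, one starting with each edge of $\delta(D)$ and otherwise contained in $D$, that belong to edge-ends in $S$.
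\end{lemma}

\begin{proof}
We first reduce to finite $S$. For a finite non-empty $S_0\subseteq S$, let $k(S_0)$ be the least value of $|\delta(D')|$ over all $D'\subseteq D$ hosting $S_0$. Fix $S_0$ so that $k=k(S_0)$ is largest. By submodularity, the sets $D'$ attaining this value for $S_0$ are closed under finite unions. So the union $D^*$ of all of them satisfies $|\delta(D^*)|\le k$. Since $k(S_0+\omega)=k$, every $\omega\in S$ lives in one of these sets. Hence $D^*$ hosts $S$, and $k=|\delta(D)|$. We may thus assume that $S=S_0$.

Put $D_0=D$. Among the subsets of $D_n\cap\bigcup_{\omega\in S}C_n^\omega$ that host $S$, choose $D_{n+1}$ with $|\delta(D_{n+1})|$ least. No set between $D_{n+1}$ and $D_n$ has a smaller cut than $D_n$. By Menger's theorem, there are edge-disjoint paths with inner vertices in $D_n\setminus D_{n+1}$, one starting with each edge of $\delta(D_n)$ and each ending with an edge of $\delta(D_{n+1})$. Concatenate these paths along their first and last edges. As $S$ is finite, we have $\bigcap_n D_n=\emptyset$, so we obtain edge-disjoint rays with a tail in every $D_n$. For each of them there is an $\omega\in S$ such that the ray has a tail in every $C^\omega_n$, and then it belongs to $\omega$.
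\end{proof}

\subsection{A packing theorem for edge-ends}

It remains to turn edge-ends into vertices. The tree-cut decomposition lets us do this for all terminals at once.

\endthm*

\begin{proof}
Take $T$ and the sets $C_t$ from Theorem~\ref{thm_treecut}. Call a node $t$ \emph{pure} if at most one set $A_i$ contains a vertex of $C_t$ or an edge-end living in $C_t$. By the assumption on closures, every edge-end in $\bigcup_i A_i$ lives in $C_t$ for some pure node $t$, and hence for a minimal one. The sets $C_t$ of minimal pure nodes are disjoint.

For a minimal pure node $t$, let $S_t$ be the set of edge-ends in $\bigcup_i A_i$ that live in $C_t$. If $S_t\ne\emptyset$, choose $D_t\subseteq C_t$ hosting $S_t$ with $|\delta(D_t)|$ least, and fix rays for $D_t$ as in Lemma~\ref{lem_rays}. Let $Y_i$ consist of the vertices in $A_i$ and all sets $D_t$ with $\emptyset\neq S_t\subseteq A_i$. By purity, the sets $Y_i$ are disjoint. Identify each $Y_i$ to a single vertex $a_i$, keeping parallel edges, and put $A=\{a_i\colon i\in I\}$.

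An $A$-path from $a_i$ to $a_j$ in this multigraph is a $Y_i$--$Y_j$ path of $G$. Whenever its first or last edge enters a set $D_t$, continue it along the ray that starts with this edge. The result is an $A_i$--$A_j$ arc, and edge-disjoint $A$-paths give edge-disjoint arcs. In particular, there is no uncountable set of edge-disjoint $A$-paths, so Theorem~\ref{thm_edge} applies.

Let $\cP$ consist of the arcs obtained from the paths it provides, and obtain $X_i$ from $X_{a_i}$ by replacing $a_i$ with $Y_i$. Every edge-end of $A_i$ lives in some $D_t\subseteq X_i$, and hence in a region included in $X_i$. The edges added to the paths lie inside the sets $D_t$, so (E1) and (E2) are preserved.
\end{proof}

For finite graphs, Chudnovsky, Geelen, Gerards, Goddyn, Lohman and Seymour \cite{CGGGLS} extended Theorem~\ref{thm_finite} to $A$-paths of non-zero weight in group-labelled graphs, which includes the case of $A$-paths of odd length. This suggests a further question.

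\begin{problem}
Does every countable group-labelled graph have a strongly maximal set of disjoint non-zero $A$-paths?
\end{problem}

\end{document}
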